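\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\E}{\mathrel{\mathsf E}}
\newcommand{\rE}{\mathsf E}
\newcommand{\Eo}{\mathsf E_0}
\newcommand{\cD}{\mathcal D}
\newcommand{\rL}{\mathrm L}
\newcommand{\HC}{\mathrm{HC}}
\newcommand{\ZFC}{\mathbf{ZFC}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\pr}{\operatorname{pr}}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\res}{\mathord{\restriction}}
\newcommand{\we}{{}^\frown}
\newcommand{\om}{\omega}
\newcommand{\dP}{\mathbb P}

\begin{document}
\title{On a Glimm--Effros dichotomy for Souslin relations beyond generic universes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

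\begin{abstract}
We prove that an analytic equivalence relation either continuously embeds $\Eo$ or has a $\Delta_1$ reduction to equality on $2^{<\om_1}$, provided every real is generic over some countable constructible model of set theory without Power Set. The theorem contains the earlier results obtained from genericity over $\rL$, from sharps, and from weakly compact cardinals.

We also prove that the dichotomy fails in a transitive model of set theory without Power Set. Hence it is not a theorem of second order arithmetic.
\end{abstract}

\section*{Introduction}

Reals are points of $\cD=2^\om$, and $\Eo$ is eventual equality. $\ZFC^-$ is $\ZFC$ without Power Set, with Collection and the wellordering principle. Our main result is the following.

\begin{theorem}\label{main}
Let $\rE$ be a $\Sigma^1_1(a)$ equivalence relation on $\cD$. Assume that each $\rE$-class is Borel or contains a real $x$ with one of these properties:
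\begin{itemize}
\item[\rm(A)] $a$ and $x$ belong to a set generic extension of a countable transitive model $M\models\ZFC^-$ such that $M\in\rL[a]$;
\item[\rm(B)] $a$ and $x$ belong to a transitive set or class model of $\ZFC$ with a weakly compact cardinal.
\end{itemize}
Then at least one of the following holds:
\begin{itemize}
\item[\rm(I)] $\rE$ has a reduction to equality on $2^{<\om_1}$ which is $\Delta_1^{\HC}$ in the parameter $a$;
\item[\rm(II)] $\Eo$ embeds continuously into $\rE$.
\end{itemize}
\end{theorem}

The second result shows that, without Power Set, some hypothesis is necessary.

\begin{theorem}\label{neg}
There are a lightface $\Sigma^1_1$ equivalence relation $\rE$ and a transitive model of $\ZFC^-+{}$``every set is countable'' in which both of the following are true:
\begin{enumerate}
\item there is no perfect set of pairwise $\rE$-inequivalent reals, so {\rm(II)} fails;
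\item no reduction of $\rE$ to equality on $2^{<\om_1}$ is $\Sigma_1$ definable, whatever parameters are allowed.
\end{enumerate}
\end{theorem}

\subsection*{Remarks on the theorems}

The dichotomy for Borel relations is due to Harrington, Kechris and Louveau \cite{hkl}. For analytic relations, Hjorth and Kechris \cite{hk} obtained in $\ZFC$ the weaker form with invariants in $2^{\om_1}$. The form with countable invariants was known in four cases (see the account in \cite{k2}):
\begin{itemize}
\item all classes are Borel \cite{hk};
\item every real has a sharp \cite{hk};
\item every $\rL[x]$ has a suitable weakly compact cardinal (Friedman and Veli\v ckovi\'c \cite{fv}, improving Hjorth \cite{hj});
\item for some real $z_0$, every real is set generic over $\rL[z_0]$, possibly virtually (Kanovei \cite{k1}).
\end{itemize}
Theorem~\ref{main} contains all four. The second and third imply (B). In the fourth we may assume that $a$ computes $z_0$. Then $a,x$ belong to a generic extension of some $\rL_\chi[z_0]\models\ZFC^-$. The existence of such a model and generic set is a $\Sigma_1$ statement, so (A) follows by L\'evy--Shoenfield absoluteness.

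The new case is (A), where genericity over $\rL$ is replaced by genericity over a single countable model. Case (B) is only a small refinement of \cite{fv}. We prove it, and the Borel case, so that the alternatives can be mixed class by class. Here is an application of (A).

\begin{corollary}\label{proper}
Suppose that the universe is a proper set forcing extension of an inner model $W\models\ZFC$ whose reals belong to $\rL[a]$. Then every $\Sigma^1_1(a)$ equivalence relation satisfies {\rm(I)} or {\rm(II)}.
\end{corollary}

\begin{proof}
Let the universe be $W[G]$. By properness and genericity, $G$ contains a master condition for a countable $H\prec H(\chi)^W$, $H\in W$, containing the forcing and names for $a$ and $x$. The transitive collapse of $H$ is coded by a real of $W$, so it witnesses (A).
\end{proof}

Nothing is assumed here about the uncountable sets of $W$. For example, Jensen's coding over $\rL$ is a class forcing adding no reals followed by a ccc forcing, and its generic real is not set generic over $\rL$ \cite{bjw,fr}. The corollary gives parameter-free reductions for lightface relations in that extension. The theorem of \cite{k1} applies there only with a coding real as an additional parameter.

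The principal problem, raised in \cite{hk,k1}, is whether $\ZFC$ alone proves the dichotomy. \emph{We do not settle it.} Theorem~\ref{class} below gives an exact reformulation, and Theorem~\ref{neg} shows that a proof would have to use Power Set. We know of no earlier model of $\ZFC^-$ in which the dichotomy fails.

\subsection*{The organization of the proof}

Section~\ref{appr} reduces (I) to a property of individual reals. Classifiable points, and the use of forcing terms as invariants, are adapted from \cite{hk,k1}. Section~\ref{emb} proves a local form of the $2^{\om_1}$ theorem of \cite{hk} by the methods of \cite{hkl,bk}; we claim no novelty for it. Section~\ref{three} completes the proof of Theorem~\ref{main}.

Sections~\ref{rel} and~\ref{model} prove Theorem~\ref{neg} and do not depend on the earlier ones. They use coding by splitting nodes, as in Sacks' pointed trees \cite{sa}, and coding by the position of a club relative to a ladder system, as in Moore \cite{mo}. The role of illfounded models was suggested by \cite{hj,fv}.

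\section{Approach to the proof of the main theorem}\label{appr}

In Sections~\ref{appr}--\ref{three} we fix $a$ and $\rE$ and usually omit $a$. Thus $\Sigma^1_1$ means $\Sigma^1_1(a)$, and $\rL[X]$ means $\rL[a,X]$. The empty sequence is $\Lambda$.

\subsection{Terms and traces}

Choose trees $R_{xy}\subseteq\om^{<\om}$, uniformly recursive in $x,y$, such that $x\E y$ iff $R_{xy}$ has an infinite branch, and $R_{xy}\cap\om^n$ depends only on $x\res n$ and $y\res n$. Let $\rk_{xy}(s)$ be the rank of $s$ in $R_{xy}$. It is $-1$ outside the tree and $\infty$ on infinite branches. Put $\rk(x,y)=\rk_{xy}(\Lambda)$.

A \emph{term} $t$ consists of a partial order $Q$ and sets $t_n\subseteq Q$, $n\in\om$. It names the real $C_t$ with $C_t(n)=1$ iff the generic filter meets $t_n$.

If $\psi$ is $\Sigma^1_1$, the statement ``$q$ forces $\psi(C_t,x)$'' is absolute for transitive models of $\ZFC^-$ containing $a,t,x$. Indeed, once the models are made countable, it says that $\psi(C_t,x)$ holds for comeager many generic filters containing $q$.

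Let $W_e[w]$, $e\in\om$, be the standard enumeration of the $\Sigma^1_1(w)$ subsets of $\cD$. For $f\in\rho^\om$ let $w_f$ code the relation $f(m)<f(n)$.

\begin{definition}
For a real $x$ and an infinite ordinal $\rho$, let $\Phi_x(\rho)$ be the set of all $\langle u,e\rangle\in\rho^{<\om}\times\om$ such that $u$ forces
$$[x]_{\rE}\cap W_e[w_{\dot f}]\ne\emptyset,$$
where $\dot f$ names the $\rho^{<\om}$-generic function. The \emph{trace} of $x$ is the class $\Phi_x=\{\langle\rho,u,e\rangle:\langle u,e\rangle\in\Phi_x(\rho)\}$.

A term $t$ \emph{represents} $x$ if $C_t\E x$ is forced. The real $x$ is \emph{classifiable} if some term in $\rL[\Phi_x]$ represents it.
\end{definition}

These notions depend only on $[x]_{\rE}$. A transitive model of $\ZFC^-$ containing $a,x$ computes correctly the sets $\Phi_x(\rho)$, the levels of $\rL[\Phi_x]$, their canonical wellordering, and the relation of representation. In particular, classifiability is a $\Sigma_1$ property.

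\subsection{The classification theorem}

\begin{theorem}\label{class}
Statement {\rm(I)} holds iff every real is classifiable.
\end{theorem}

\begin{proof}
Suppose that every real is classifiable. Let $U(x)$ be the least term in $\rL[\Phi_x]$ which represents $x$ and whose partial order has an ordinal as its domain. Collapsing a countable elementary submodel of a large $H(\chi)$ shows that $U(x)\in\rL_{\om_1}[\Phi_x]$.

We have $U(x)=t$ iff this is true in some countable transitive model of $\ZFC^-$. So $U$ is a total $\Sigma_1^{\HC}$ function, hence $\Delta_1^{\HC}$. If $x\E y$, then $U(x)=U(y)$. If $U(x)=U(y)=t$, then $x\E C_t\E y$ is forced, so $x\E y$. G\"odel pairing converts the values of $U$ into elements of $2^{<\om_1}$.

Conversely, let $U$ witness (I), and let $u=U(x)$. Let $\eta<\om_1$ be the height of a transitive set satisfying the $\Sigma_1$ formula ``$U(x)=u$''. There are indices $e_0,e_1$ with the following property. For $f$ mapping $\om$ onto $\eta$, the set $W_{e_i}[w_f]$ consists of those $y$ for which a transitive set of height $\le\eta$ witnesses $U(y)(f(0))=i$. Then
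$$u(\xi)=i\iff\langle\langle\xi\rangle,e_i\rangle\in\Phi_x(\eta),$$
so $u\in\rL[\Phi_x]$. By Shoenfield, the extension of $\rL[\Phi_x]$ collapsing $\eta$ contains a real $z$ with $U(z)=u$. The $\Pi^1_2$ statement that equal values of $U$ imply equivalence persists, so $z\E x$. Thus a term for such a $z$ represents $x$.
\end{proof}

Theorem~\ref{main} now follows from two propositions.

\begin{proposition}\label{sep}
If {\rm(II)} fails, then for all reals $x,y$ and all countably infinite $\rho$,
\begin{equation}\tag{S}
\Phi_x(\rho)=\Phi_y(\rho)\ \Longrightarrow\ \rk(x,y)\ge\rho .
\end{equation}
\end{proposition}

This conclusion is $\Pi_1^{\HC}$. By Shoenfield and L\"owenheim--Skolem, (S) then holds for all infinite $\rho$, in all generic extensions, and in their transitive models of $\ZFC^-$ containing $a$.

\begin{proposition}\label{cases}
Assume {\rm(S)}. If $[x]_{\rE}$ is Borel, or $x$ satisfies {\rm(A)} or {\rm(B)}, then $x$ is classifiable.
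\end{proposition}

\section{Embedding $\Eo$ into $\rE$}\label{emb}

We prove Proposition~\ref{sep}. Suppose that $\Phi_x(\rho)=\Phi_y(\rho)$ but $\rk(x,y)<\rho<\om_1$. Take $f\in\rho^\om$ generic over a countable transitive model of $\ZFC^-$ containing $a,x,y,\rho$, and put $w=w_f$. Then $[x]_{\rE}$ and $[y]_{\rE}$ meet the same $\Sigma^1_1(w)$ sets. In the rest of this section all effective notions are relative to $a,w$.

Write $x'\approx y'$ if $x',y'$ belong to the same $\rE$-invariant $\Delta^1_1$ sets. Invariance is a $\Pi^1_1$ property of $\Delta^1_1$ codes, so $\approx$ is a $\Sigma^1_1$ equivalence relation containing $\rE$. Hence
$$S=\{\langle x',y'\rangle:x'\approx y'\text{ and }\rk(x',y')<\rho\}$$
is a nonempty $\Sigma^1_1$ set disjoint from $\rE$.

\subsection{Two Polish spaces}

We use the following standard facts \cite{hkl,gao}.
\begin{itemize}
\item The set $\Omega_n=\{z\in\cD^n:\om_1^z=\om_1^{\rm CK}\}$ is Polish in the topology generated by the $\Sigma^1_1$ sets.
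\item A nonempty $\Sigma^1_1(z)$ set has an element $z'$ with $\om_1^{z\oplus z'}=\om_1^z$ (Gandy).
\item Disjoint invariant $\Sigma^1_1$ sets are separated by an invariant $\Delta^1_1$ set. (Alternate separation and saturation $\om$ times.)
\end{itemize}

Pick a pair in $S\cap\Omega_2$, and let $C$ be the $\approx$-class containing its coordinates. As $C$ is an intersection of $\Delta^1_1$ sets, the spaces $Y=C\cap\Omega_1$ and $Z=C^2\cap\Omega_2$ are closed in $\Omega_1$ and $\Omega_2$, hence Polish.

For a $\Sigma^1_1$ set $P\subseteq{\approx}$, Gandy's theorem gives $\pr_i(P\cap Z)=\pr_i(P)\cap Y$. So the projections $Z\to Y$ are continuous and open. The sets $Z\cap\rE$ and $Z\cap S$ are nonempty and open in $Z$.

\begin{lemma}\label{dense}
$Z\cap\rE$ meets $A\times B$ whenever $A,B\subseteq Y$ are nonempty and open.
\end{lemma}

\begin{proof}
Let $A,B$ instead be $\Sigma^1_1$ sets with points $x\in A\cap Y$ and $y\in B\cap Y$. Let $D$ be the $\approx$-saturation of $[A]_{\rE}\cap[B]_{\rE}$.

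Suppose that $x\notin D$. Since $x\in\Omega_1$, it belongs to a $\Delta^1_1$ constituent of the complement of $D$. By separation, it belongs to an invariant $\Delta^1_1$ set $H$ disjoint from $D$. Then $y\in H$ as well. The invariant $\Sigma^1_1$ sets $[A]_{\rE}\cap H$ and $[B]_{\rE}\cap H$ are disjoint, and separating them contradicts $x\approx y$.

Thus $x\in D$, so the $\Sigma^1_1(x)$ set $\{\langle x',y'\rangle\in(A\times B)\cap\rE:x'\approx x\}$ is nonempty. By Gandy's theorem it meets $Z$.
\end{proof}

\begin{lemma}
$\rE$ is meager in $Y\times Y$.
\end{lemma}

\begin{proof}
Otherwise, by Kuratowski--Ulam, some class $K$ is comeager in a nonempty open set $A\subseteq Y$. Continuous open maps pull meager sets back to meager sets. So for any nonempty open $B\subseteq Y$, comeager many points of $Z\cap\rE\cap(A\times B)$ have their first, and hence their second, coordinate in $K$. By Lemma~\ref{dense}, $K$ is nonmeager in $B$. Therefore $K$ is comeager in $Y$. But then some point of $Z\cap S$ has both coordinates in $K$, a contradiction.
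\end{proof}

\subsection{The construction}

Fix complete metrics on $Y$ and on $Z\cap\rE$. Choose decreasing symmetric dense open sets $O_n\subseteq Y^2$ which miss the diagonal and whose intersection misses $\rE$.

Call a pair $\langle 0^k\we0\we r,\,0^k\we1\we r\rangle$ \emph{neighbouring}. These pairs form a connected acyclic graph on each $2^n$, and they generate $\Eo$ on $2^\om$. An \emph{$n$-system} consists of nonempty open sets $Y_u\subseteq Y$, for $u\in2^n$, and $Z_{uv}\subseteq Z\cap\rE$, for neighbouring $u,v\in 2^n$, with $\pr_1Z_{uv}=Y_u$ and $\pr_2Z_{uv}=Y_v$. If one set of a system is replaced by a nonempty open subset, the equalities can be restored by shrinking the other sets successively along the graph.

Start with $Y_\Lambda=Y$. Given an $n$-system, take two copies of it, indexed by the sequences $u\we0$ and $u\we1$. By finitely many shrinkings, arrange that:
\begin{itemize}
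\item each set has diameter $<2^{-n}$, and its closure is contained in its predecessor;
\item $Y_{u\we0}\times Y_{v\we1}\subseteq O_n$ for all $u,v\in2^n$.
\end{itemize}
To the one remaining neighbouring pair assign $Z\cap\rE\cap(Y_{0^n\we0}\times Y_{0^n\we1})$, which is nonempty by Lemma~\ref{dense}. Shrink the two copies to agree with its projections. This gives an $(n+1)$-system.

Let $\varphi(b)$ be the point of $\bigcap_nY_{b\res n}$. The map $\varphi$ is continuous and sends neighbouring pairs into $\rE$. If $b(n)\ne b'(n)$, then $\langle\varphi(b),\varphi(b')\rangle\in O_n$. So $\varphi$ embeds $\Eo$ into $\rE$, and Proposition~\ref{sep} is proved.\qed

\section{Three sources of classifiable points}\label{three}

We prove Proposition~\ref{cases}. Assume (S), and put $N=\rL[\Phi_x]$.

\subsection{Approximations and Borel classes}

Fix an infinite ordinal $\rho$, and let $f\in\rho^\om$ be generic over the universe. The statement that some real $z$ satisfies $\Phi_z(\rho)=\Phi_x(\rho)$ is $\Sigma^1_2$ in a code, belonging to $N[f]$, for the set $\Phi_x(\rho)$. It is witnessed by $x$, so it is true in $N[f]$ by Shoenfield.

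Let $z_\rho$ be the least $\rho^{<\om}$-term in $N$ forced to be such a real. The assignment $\rho\mapsto z_\rho$ is definable in $N$. By (S),
\begin{equation}\label{app}
\rk(z_\rho,x)\ge\rho\quad\text{is forced.}
\end{equation}

If $[x]_{\rE}$ is Borel, boundedness gives $\rho<\om_1$ such that $\rk(z,x)\ge\rho$ implies $z\E x$ for all $z$. This statement is $\Pi^1_2$, so it persists to generic extensions. Hence $z_\rho$ represents $x$.

\subsection{Reals generic over a countable model}

Let $M$ witness (A). Thus $x=\dot x[G]$ and $a=\dot a[G]$, where $G\subseteq Q\in M$ is generic over $M$. Let $\zeta$ be the height of $M$. We apply the quotient construction of Solovay \cite[Lemma 4.4]{so} to the trace.

Let $A_0$ be the set of $q\in Q$ which, over $M$, decide incorrectly either a digit of $\dot a$ or a statement $\langle u,e\rangle\in\Phi_{\dot x}(\rho)$ with $\rho<\zeta$. Here $\Phi_{\dot x}$ is defined from $\dot a$, and ``incorrectly'' refers to the true $a$ and $\Phi_x$. Let $A_{\xi+1}$ consist of $A_\xi$ and all $q$ such that, for some dense open $D\in M$, every extension of $q$ in $D$ belongs to $A_\xi$. Take unions at limits, and put
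$$\Sigma=Q\setminus\bigcup_\xi A_\xi .$$

The recursion can be performed in $N$, because $M\in\rL[a]$. It can also be performed in $M[G]$, which satisfies $\ZFC^-$ with a predicate for $M$. By Replacement there, it stabilizes below $\zeta$. So $\Sigma\in N\cap M[G]$.

By induction, $G$ misses every $A_\xi$, so $\Sigma\neq\emptyset$. Since the recursion has stabilized, $D\cap\Sigma$ is dense in $\Sigma$ for every dense open $D\in M$.

Let $H\subseteq\Sigma$ be generic over $M[G]$. It generates an $M$-generic filter on $Q$; let $y$ be the corresponding value of $\dot x$. As $H$ misses $A_0$, the value of $\dot a$ is $a$, and $\Phi_y(\rho)=\Phi_x(\rho)$ for all infinite $\rho<\zeta$. By (S), $\rk(y,x)\ge\zeta$.

However, $R_{yx}$ belongs to $M[G][H]$, a model of $\ZFC^-$ of height $\zeta$. If this tree were wellfounded, its rank would be less than $\zeta$. Hence $y\E x$. So the term on $\Sigma$ with $t_n=\{q\in\Sigma:q\Vdash\dot x(n)=1\}$ represents $x$, and it belongs to $N$.

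\subsection{Weakly compact cardinals}

Classifiability is upward absolute. We may therefore argue inside the model given by (B), with $\kappa$ weakly compact. As in \cite{fv}, weak compactness is used to turn unbounded ranks into an infinite branch.

Put $S_n=\{\langle\rho,u\rangle:\om\le\rho<\kappa,\ u\in\rho^n\}$, and let $\pi:S_m\to S_n$, for $m\ge n$, be restriction. For $\sigma\in2^{<\om}$ let
$$D_{n\sigma}=\{\langle\rho,u\rangle\in S_n:u\Vdash\sigma\subset z_\rho\}.$$
In $N$, where $\kappa$ is inaccessible, choose $\kappa$-complete algebras $\mathcal A_n$ of subsets of $S_n$. We require that they have size $\kappa$, contain the sets $D_{n\sigma}$, and are closed under images and preimages by the maps $\pi$.

A \emph{condition} is a pair $\langle n,U\rangle\in N$, where $U$ is an ultrafilter on $\mathcal A_n$ which is $\kappa$-complete in $N$. Put $\langle m,U'\rangle\le\langle n,U\rangle$ if $m\ge n$ and $\pi^{-1}A\in U'$ for all $A\in U$. Since $U$ has an enumeration of length $\kappa$ in $N$ and $\kappa$ is regular, any fewer than $\kappa$ members of $U$ have a common subset in $U$, even if the family is not in $N$.

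For $\sigma\in2^l$ and $s\in\om^l$, say that $\langle n,U\rangle$ \emph{supports} $\langle\sigma,s\rangle$ if $D_{n\sigma}\in U$ and, for all $A\in U$ and $\xi<\kappa$, some $\langle\rho,u\rangle\in A$ satisfies $u\Vdash\rk_{z_\rho x}(s)\ge\xi$. Support passes to stronger conditions, because $A'\in U'$ implies $\pi[A']\in U$.

\begin{lemma}\label{supp}
Some condition supports $\langle\Lambda,\Lambda\rangle$. A condition supporting $\langle\sigma,s\rangle$ has an extension supporting some $\langle\sigma\we i,s\we k\rangle$.
\end{lemma}

\begin{proof}
Let $\langle n,U\rangle$ support $\langle\sigma,s\rangle$. Given $A\in U$ and $\xi<\kappa$, apply the definition to $A\cap D_{n\sigma}$ and $\xi+1$, and extend the resulting $u$. We obtain $m,i,k$ and $\langle\rho,u'\rangle\in D_{m,\sigma\we i}\cap\pi^{-1}A$ such that $u'\Vdash\rk_{z_\rho x}(s\we k)\ge\xi$. Since $U$ and $\kappa$ are countably directed, one triple $m,i,k$ works for all $A$ and $\xi$.

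Enumerate $U$ as $\langle A_\beta:\beta<\kappa\rangle$. For $\alpha<\kappa$ choose such a point $p_\alpha\in S_m$, with $\xi=\alpha$ and with $\pi(p_\alpha)\in\bigcap_{\beta<\alpha}A_\beta$. Let $\vec B\in N$ enumerate $\mathcal A_m$ in length $\kappa$.

Take a transitive $K\prec H(\kappa^+)$ of size $\kappa$, closed under sequences of length $<\kappa$, which contains these objects and $x$. Weak compactness gives an elementary $j:K\to K'$ with $K'$ transitive and critical point $\kappa$. Put
$$p=j(\vec p\,)(\kappa),\qquad U'=\{B\in\mathcal A_m:p\in j(B)\}.$$
The $\Sigma_1$ statement $\vec B\in\rL[\Phi_x]$ holds in $K$. Since $K'$ computes $\rL[\Phi_x]$ correctly, $j(\vec B)\in N$. As $p$ is a finite tuple of ordinals, $U'\in N$. So $\langle m,U'\rangle$ is a condition extending $\langle n,U\rangle$. Each member of $U'$ contains $p_\alpha$ for unboundedly many $\alpha$, which gives the required support.

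For the first assertion, use the same construction with $m=0$ and $p_\alpha=\langle\om+\alpha,\Lambda\rangle$, and apply \eqref{app}.
\end{proof}

Let $Q\in N$ consist of the conditions below one which supports $\langle\Lambda,\Lambda\rangle$. Let $t_k$ consist of those $\langle n,U\rangle\in Q$ such that $D_{n\sigma}\in U$ for some $\sigma$ with $\sigma(k)=1$.

By Lemma~\ref{supp}, a filter generic over the universe contains conditions supporting an increasing sequence of pairs $\langle\sigma_l,s_l\rangle$ of lengths $l\in\om$. Then $\sigma_l\subset C_t$. Also $s_l\in R_{C_t x}$: indeed $s_l\in R_{zx}$ for some $z\supset\sigma_l$, and this depends only on $\sigma_l$ and $x$. Hence $C_t\E x$, so $t$ represents $x$.

This proves Proposition~\ref{cases} and Theorem~\ref{main}.\qed

\section{The relation of Theorem~\ref{neg}}\label{rel}

We shall assign to a real $x$ and a tag $\xi$ an ordinal $h(\xi,x)$, the time for which a certain decoding process survives. The main point is that two reals which survive to the height of a common admissible set survive equally long. This makes equality of survival times an analytic relation. We use basic admissibility theory \cite{ba}; admissible sets are assumed to contain $\om$.

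\subsection{Ladders and types}

Let $\theta$ be the least ordinal with $\rL_\theta\models\ZFC^-$. If $\om\le\delta<\theta$, then $\rL_\delta$ is countable in every admissible set containing $\delta$ \cite{bp,ms}.

For a limit ordinal $\delta<\theta$, there is a largest $n$ such that $\{\alpha<\delta:\rL_\alpha\prec_{\Sigma_n}\rL_\delta\}$ is cofinal in $\delta$, since otherwise $\rL_\delta\models\ZFC^-$. Let $\langle d^\delta_k:k\in\om\rangle$ be the $<_{\rL}$-least increasing cofinal sequence in this set. Put $I^\delta_k=[d^\delta_k,d^\delta_{k+1})$.

Let $\ell^\delta$ be the $<_{\rL}$-least sequence listing, each infinitely often, all finite partial functions on $\delta$ whose values are pairs $\langle s,F\rangle$ with $s\in2^{<\om}$ and $F\subseteq2^{<\om}$ finite. The \emph{$\xi$-label} of $I^\delta_k$ is $\ell^\delta(k)(\xi)$, or $\langle\Lambda,\emptyset\rangle$ if this is undefined. All these objects are uniformly $\Sigma_1$ in $\delta$ over admissible sets.

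A set $c\subseteq\theta$ has \emph{type} $\langle\xi,t\rangle$ if the following holds at each limit point $\delta\in c$ of $c$: all but finitely many of the intervals $I^\delta_k$ which meet $c$ have a $\xi$-label $\langle s,F\rangle$ with $t\subseteq s$. A \emph{closed bounded} set is a bounded subset of $\theta$ containing all its limit points.

\begin{lemma}\label{excl}
Let $A$ be admissible of height $\gamma<\theta$. If two clubs in $\gamma$ are $\Delta_1$ over $A$ and have types $\langle\xi,t\rangle$ and $\langle\xi,t'\rangle$, then $t$ and $t'$ are comparable.
\end{lemma}

\begin{proof}
A $\Sigma_1$ recursion of length $\om^2$ gives a limit $\delta<\gamma$ of common points of the two clubs. Infinitely many intervals $I^\delta_k$ meet both clubs, so some label extends both $t$ and $t'$.
\end{proof}

\subsection{Runs}

Let $T\subseteq2^{<\om}$ be a perfect tree and $x\in[T]$. Write $x_T(n)$ for the digit of $x$ following the $n$-th splitting node of $T$ on $x$. We say that $x$ \emph{reads} the real $e$ along $T$ if $e(k)=\lim_jx_T(2\langle k,j\rangle)$ for all $k$.

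For $s\in T$, let $T[s,e]$ be the perfect tree of those $x\in[T]$ which extend $s$ and satisfy $x_T(2\langle k,j\rangle)=e(k)$ whenever the splitting node concerned has length $\ge|s|$. All its branches read $e$ along $T$.

A \emph{pointer} is a real coding a triple $\langle N,c,s\rangle$, where $N$ is an $\om$-model of $\mathrm{KP}+\mathrm V=\rL$ with domain $\om$, $c\in N$, and $s\in2^{<\om}$. Let $|N|$ be the order type of the standard ordinals of $N$. We identify the wellfounded part of $N$ with its collapse, which includes $\rL_{|N|}$. If $N$ belongs to an admissible set of height $\gamma$, then $|N|\le\gamma$, and equality implies that $N$ is illfounded.

\begin{definition}
Let $\xi<\theta$. The \emph{$\xi$-run} of a real $x$ is a sequence of \emph{states} $\langle\alpha_i,T_i\rangle$, where $\alpha_i<\theta$ and $T_i$ is a perfect tree with $x\in[T_i]$. Each successor state carries a \emph{record} $c^i$. The first state is $\langle\xi,2^{<\om}\rangle$.

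\emph{Successor step.} The run continues after $\langle\alpha_i,T_i\rangle$ iff $x$ reads along $T_i$ a pointer $e$, coding $\langle N,c,s\rangle$, such that:
\begin{itemize}
\item $N$ is wellfounded, $\alpha_i<|N|<\theta$, and $x\in[T_i[s,e]]$;
\item $c$ is a function $t\mapsto c_t$ on $2^{<\om}$;
\item for each $t\subset x$, the set $c_t$ is closed bounded, has type $\langle\xi,t\rangle$, has an element $\ge\alpha_i$, and end-extends $c^j_t$ for all earlier records $c^j$.
\end{itemize}
In that case $\alpha_{i+1}=|N|$, $T_{i+1}=T_i[s,e]$, and $c^{i+1}=c$.

\emph{Limit step.} Let $\delta=\sup_{j<i}\alpha_j$. If $\delta=\theta$, the run ends. Otherwise consider the $\xi$-labels $\langle s,F\rangle$ of those intervals $I^\delta_k$ which contain some $\alpha_j$. Let $T$ consist of the strings which belong to $F$ for all but finitely many of these intervals. If $T$ is a perfect tree and $x\in[T]$, the next state is $\langle\delta,T\rangle$. If not, the run ends.
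\end{definition}

Fix $\xi$. Let $\|x\|$ be the supremum of all the $\alpha_i$ and of $|N|$ for all pointers read, truncated at $\theta$. We say that $x$ \emph{passes} $\gamma$ if the $\alpha_i$ below $\gamma$ are cofinal in $\gamma$. We say that $x$ \emph{breaks at} $\gamma<\theta$ if, at its last state $\langle\alpha_i,T_i\rangle$, it reads a pointer with $N$ illfounded and $\alpha_i<|N|=\gamma$.

Suppose that $x$ breaks at $\gamma$, with model $N$. Call $c\subseteq\gamma$ \emph{amenable} if $c\cap\eta\in\rL_\gamma$ for all $\eta<\gamma$. The \emph{message} of $N$ is the set of strings $t$ such that, for some $b\in N$, the set $\{\eta<\gamma:N\models\eta\in b\}$ is an amenable club in $\gamma$ of type $\langle\xi,t\rangle$. If the message is $\{z\res n:n\in\om\}$ for a real $z$, we call $z$ the \emph{successor} of $x$.

Put $x^0=x$. Let $x^{k+1}$ be the successor of $x^k$, provided that it exists and $\|x^{k+1}\|>\|x^k\|$. For this finite or infinite \emph{chain} put
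$$h(\xi,x)=\sup_k\|x^k\|\le\theta .$$

\subsection{Runs in admissible sets}

\begin{lemma}\label{local}
Let $A$ be admissible of height $\gamma$, and let $\xi,x\in A$.
\begin{enumerate}
\item For $\eta<\min(\gamma,\theta)$, the relations $h(\xi,x)=\eta$ and $h(\xi,x)>\eta$ are $\Sigma_1$ over $A$, by formulas independent of $A$.
\item If $\gamma\le\theta$ and $h(\xi,x)\ge\gamma$, the chain of $x$ has a member $x^k\in A$ with $\|x^k\|\ge\gamma$.
\item If $\gamma<\theta$ and $\|x\|\ge\gamma$, then $x$ passes $\gamma$ or breaks at $\gamma$.
\end{enumerate}
\end{lemma}

\begin{proof}
Pointers are arithmetical in $x$ and the current tree. If $N\in A$ and $|N|<\gamma$, then $A$ contains the isomorphism of $|N|$ onto the standard ordinals of $N$. It recognizes this isomorphism, because the remaining ordinals of $N$ have no least element. It also sees whether any ordinals remain, that is, whether $N$ is illfounded. Further, $|N|>\eta$ is a $\Sigma_1$ statement.

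So the states with $\alpha_i<\gamma$, and their records, are obtained by $\Sigma_1$ recursion in $A$, and both $\|x\|=\eta$ and $\|x\|>\eta$ are $\Sigma_1$. If $x$ breaks below $\gamma$, the message and the successor are also computed in $A$.

A further recursion of length at most $\om$ computes the chain for as long as the values $\|x^k\|$ stay below $\min(\gamma,\theta)$. If they always do, the whole chain and these values form an element of $A$, so their supremum is less than $\gamma$. This gives 1 and 2.

For 3, suppose that $x$ does not pass $\gamma$. Since $\|x\|\ge\gamma$, there is a last state below $\gamma$, and a pointer is read there. Its model $N$ belongs to $A$, so $|N|\le\gamma$. If $|N|<\gamma$, the run must end at that state, giving $\|x\|<\gamma$. Hence $|N|=\gamma$, and $x$ breaks at $\gamma$.
\end{proof}

For $A$ of height $\gamma<\theta$, let $\mu(A)$ be the set of $t$ for which some amenable club in $\gamma$ of type $\langle\xi,t\rangle$ is $\Delta_1$ over $A$, parameters allowed. By Lemma~\ref{excl}, $\mu(A)$ is linearly ordered by inclusion.

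\begin{lemma}\label{mess}
Let $A$ be admissible of height $\gamma<\theta$, with $\xi,x\in A$. If $x$ passes $\gamma$, then $\mu(A)=\{x\res n:n\in\om\}$. If $x$ breaks at $\gamma$, with model $N$, then $\mu(A)$ is the message of $N$.
\end{lemma}

\begin{proof}
Suppose that $x$ passes $\gamma$ and $t\subset x$. The union of the sets $c^i_t$ recorded below $\gamma$ is an amenable club of type $\langle\xi,t\rangle$, and it is $\Delta_1$ over $A$. Since $\mu(A)$ is linearly ordered, the first assertion follows.

Suppose that $x$ breaks at $\gamma$. The isomorphism $\eta\mapsto\eta^N$ of $\gamma$ onto the standard ordinals of $N$ is $\Sigma_1$ over $A$. So the trace on $\gamma$ of any $b\in N$ is $\Delta_1$ over $A$.

Conversely, let $c\subseteq\gamma$ be amenable and $\Delta_1$ over $A$. Let $X$ be the set of ordinals $\nu$ of $N$ such that
$$\exists b\in N\ \forall\eta<\gamma\ \bigl(N\models\eta^N<\nu\ \Longrightarrow\ (\eta\in c\iff N\models\eta^N\in b)\bigr).$$
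Since $N\in A$, the set $X$ is $\Pi_1$ over $A$. By amenability it contains all standard ordinals. The set of standard ordinals is $\Sigma_1$ over $A$, and it is not an element of $A$, having order type $\gamma$. By $\Delta_1$ Separation it differs from $X$. So $X$ has a nonstandard element, and $c$ is the trace of some $b\in N$.
\end{proof}

\begin{lemma}[The key lemma]\label{key}
Let $A$ be admissible of height $\gamma<\theta$, with $\xi,x,x'\in A$. If $h(\xi,x)\ge\gamma$ and $h(\xi,x')\ge\gamma$, then $h(\xi,x)=h(\xi,x')$.
\end{lemma}

\begin{proof}
We show that $h(\xi,x)$ is determined by $\mu(A)$. Moving along the chain does not change $h$, so by Lemma~\ref{local} we may assume that $x$ passes $\gamma$ or breaks at $\gamma$. Now apply Lemma~\ref{mess}.

If $\mu(A)$ is not the set of initial segments of a real, then $x$ breaks at $\gamma$ and has no successor. So $h(\xi,x)=\gamma$.

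Otherwise let $z$ be that real. Either $x=z$ and $x$ passes $\gamma$, or $x$ breaks at $\gamma$ with successor $z$. In both cases $h(\xi,x)=h(\xi,z)$ if $\|z\|>\gamma$, and $h(\xi,x)=\gamma$ if $\|z\|\le\gamma$. (A real which passes $\gamma$ and has $\|z\|=\gamma$ ends its run at a limit step, so it has no successor.)
\end{proof}

\subsection{The relation}

Identify reals with pairs $\langle w,x\rangle$, where $w$ codes a binary relation on a subset of $\om$. Put $\langle w,x\rangle\E\langle w',x'\rangle$ iff either
\begin{itemize}
\item neither $w$ nor $w'$ codes an ordinal below $\theta$; or
\item both code the same $\xi<\theta$, and $h(\xi,x)=h(\xi,x')$.
\end{itemize}

\begin{proposition}\label{analytic}
$\rE$ is a lightface $\Sigma^1_1$ equivalence relation with countably many classes.
\end{proposition}

\begin{proof}
There are countably many classes because $\theta$ is countable. Let $A$ be the least admissible set containing $w,x,w',x'$. By Lemma~\ref{key}, the two pairs are inequivalent iff there is $\xi\in A\cap\theta$ such that one of the following holds:
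\begin{itemize}
\item exactly one of $w,w'$ codes $\xi$;
\item both code $\xi$, and for some $\eta\in A\cap\theta$ one of $h(\xi,x)$, $h(\xi,x')$ equals $\eta$ while the other exceeds it.
\end{itemize}
Being below $\theta$, and coding a given ordinal, are $\Delta_1$ over $A$. By Lemma~\ref{local}, inequivalence is thus uniformly $\Sigma_1$ over $A$. By the Spector--Gandy theorem it is $\Pi^1_1$.
\end{proof}

That a given perfect tree has pairwise inequivalent branches is a $\Pi^1_1$ statement. So item 1 of Theorem~\ref{neg} holds in every transitive model of $\ZFC^-$. It remains to obtain item 2.

\section{The model}\label{model}

We force over $\rL_\theta$ to add, for every $\xi<\theta$, a real whose $\xi$-run is cofinal in $\theta$. Write $T_s$ for the tree of nodes of $T$ comparable with $s$.

\subsection{The forcing}

\begin{definition}
A \emph{$\xi$-condition} is a pair $\langle\alpha,T\rangle\in\rL_\theta$, with $T$ a perfect tree, for which there are $T^*,s,c\in\rL_\theta$ such that:
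\begin{enumerate}
\item $T=T^*_s$, and $\langle\alpha,T^*\rangle$ is a state of the $\xi$-run of every $x\in[T]$;
\item for each $t\in T$, the set $c_t$ is closed bounded and has type $\langle\xi,t\rangle$;
\item if $t\subset x\in[T]$, then $c_t$ end-extends $c^j_t$ for every record $c^j$ in the run of $x$ up to and including that state.
\end{enumerate}
We call $c$ a \emph{witness}. A condition is stronger if its ordinal is no smaller and its tree is no larger. The weakest condition is $\langle\xi,2^{<\om}\rangle$.
\end{definition}

The assertions about all branches are $\Pi^1_1$ in codes for the data. Hence conditions and witnesses are definable over $\rL_\theta$. Restricting the tree of a condition to a node gives a condition with the same witness.

\begin{lemma}\label{step}
Let $p=\langle\alpha,T\rangle$ be a $\xi$-condition with witness $c$. Let $\nu<\theta$ exceed $\alpha$ and all elements of the sets $c_t$, $t\in T$. There is $q\le p$ such that every $\langle\alpha'',T''\rangle\le q$, with any witness $c''$, satisfies:
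\begin{enumerate}
\item $\alpha''>\nu$, and the run of any $x\in[T'']$ has no ordinal in $(\alpha,\nu]$;
\item for $t\in T''$, the set $c''_t$ end-extends $c_t$ and all its new elements are $\ge\nu$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $T=T^*_s$ as in the definition. Put $c'_t=c_t\cup\{\nu\}$ for $t\in T$, and $c'_t=\emptyset$ otherwise. Choose an admissible $\alpha'<\theta$ with $c'\in\rL_{\alpha'}$, and a pointer $e\in\rL_\theta$ coding $\langle\rL_{\alpha'},c',s\rangle$.

For each branch of $T^*[s,e]$, the state following $\langle\alpha,T^*\rangle$ is $q=\langle\alpha',T^*[s,e]\rangle$, with record $c'$. So $q$ is a condition with witness $c'$. Any witness of a stronger condition must end-extend this record at the nodes of its tree. Both assertions follow.
\end{proof}

Let $\dP$ consist of the functions $p\in\rL_\theta$ with $\dom p\subseteq\theta$ such that each $p(\xi)$ is a $\xi$-condition. It is ordered coordinatewise. Let $[p]$ be the product of the sets of branches of the trees of $p$. A \emph{cell} of $p$ is obtained by restricting finitely many of these trees to nodes.

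\subsection{The fusion}

\begin{lemma}\label{fusion}
Let $p\in\dP$, and let $\langle D_n:n\in\om\rangle$ be a sequence of dense open subclasses of $\dP$, definable over $\rL_\theta$. There is $q\le p$ such that, for each $n$, the space $[q]$ is partitioned by finitely many cells of $q$ which belong to $D_n$.
\end{lemma}

\begin{proof}
Choose $m$ so large that all the existential statements used below are $\Sigma_m$. Let $\delta<\theta$ be a limit of ordinals $\alpha$ with $\rL_\alpha\prec_{\Sigma_m}\rL_\theta$, such that $\rL_\delta$ contains $p$ and the parameters. Write $d_k,I_k$ for $d_k^\delta,I_k^\delta$. By the choice of ladders, $\rL_{d_k}\prec_{\Sigma_m}\rL_\theta$ for all $k$. Enumerate $\delta$ as $\{\xi_n:n\in\om\}$ in $\rL_\theta$, without repetitions.

\emph{The construction.} We maintain a configuration in $\rL_\delta$, consisting of:
\begin{itemize}
\item a finite set $J\subseteq\delta$;
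\item for $\xi\in J$, a finite set $P_\xi$ of $\xi$-conditions whose trees have pairwise incomparable stems, and a common witness $c^\xi$ for them;
\item a condition $p'\in\dP$ with domain disjoint from $J$.
\end{itemize}
Initially $J=\emptyset$ and $p'=p$. A \emph{selection} chooses one member of each $P_\xi$. Together with $p'$, it forms an element of $\dP$. When members are strengthened, we keep their places in the indexing.

At stage $n$, first move $\xi_n$ into $J$. Its only member is $p'(\xi_n)$, or the weakest condition if this is undefined, and we choose a witness for it. Next replace each member of each $P_\xi$ by its two restrictions to the immediate successors of its stem. Let $F^n_\xi$ be the set of all initial segments of the stems now occurring in $P_\xi$.

Now treat the finitely many selections in turn. For the current one, let $s_\xi$ be the stem of the selected member of $P_\xi$. Choose $k$, larger than all values used before, so that $\rL_{d_k}$ contains the configuration and the parameters, and so that
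$$\text{the $\xi$-label of $I_k$ is }\langle s_\xi,F^n_\xi\rangle\text{ for every }\xi\in J.$$
Apply Lemma~\ref{step}, with $\nu=d_k$ and witness $c^\xi$, to each selected member. Extend the resulting element of $\dP$ to some $r\in D_n$, and choose witnesses for the $r(\xi)$, $\xi\in J$. By elementarity, $r$ and these witnesses can be found in $\rL_{d_{k+1}}$, still satisfying conclusions 1 and 2 of Lemma~\ref{step}.

Replace the selected members by the $r(\xi)$, and replace $p'$ by the part of $r$ outside $J$. For $t$ in the tree of $r(\xi)$, replace $c^\xi_t$ by the corresponding set of the new witness. These sets have only been end-extended, so $c^\xi$ remains a common witness.

With $<_{\rL}$-least choices, the whole construction belongs to $\rL_\theta$. For $\xi<\delta$ let $T^\xi=\bigcup_nF^n_\xi$. This is a perfect tree. Put $q(\xi)=\langle\delta,T^\xi\rangle$. We check that it is a $\xi$-condition.

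\emph{The runs.} Let $x\in[T^\xi]$. Once $\xi$ is in $J$, the real $x$ is at all times a branch of exactly one member of $P_\xi$. This member is selected at every stage. Each time, the ordinals added to the run of $x$ lie in the interval $I_k$ used for that selection. Thus $x$ passes $\delta$. Apart from finitely many, the intervals meeting its run have labels with second components $F^n_\xi$, where $n\to\infty$. So the limit step at $\delta$ produces the state $\langle\delta,T^\xi\rangle$.

\emph{The witness.} For $t\in T^\xi$, let $c_t$ be the union of the successive sets $c^\xi_t$, with $\delta$ added. It is closed bounded and end-extends all the relevant records. The type requirement at limit points below $\delta$ is inherited. At $\delta$, note that $c^\xi_t$ gains elements in $I_k$ only when $t$ is comparable with the stem $s_\xi$ in the label of $I_k$. At all sufficiently late stages this means $t\subseteq s_\xi$. So $c_t$ has type $\langle\xi,t\rangle$.

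Hence $q\in\dP$ and $q\le p$. The selections of stage $n$ determine a finite partition of $[q]$ into cells. Each cell extends the condition $r\in D_n$ chosen for its selection, so it belongs to $D_n$.
\end{proof}

Every set in $\rL_\theta$ is countable there, and the cells of a finite partition are predense below $q$. Thus Lemma~\ref{fusion} shows that $\dP$ is \emph{pretame}: a definable set-indexed sequence of dense classes can, below a dense class of conditions, be refined to a set sequence of predense sets. Pretame forcing satisfies the forcing theorem and preserves $\mathbf{ZF}^-$ \cite{fr,hks}.

Let $G\subseteq\dP$ be generic over $\rL_\theta$, and put $V^*=\rL_\theta[G]$. In $V^*$ every set is a surjective image of a subset of its name, hence countable. So $V^*\models\ZFC^-+{}$``every set is countable''.

Let $x_\xi$ be the common branch of the $\xi$-th trees in $G$, and let $\vec x=\langle x_\xi:\xi<\theta\rangle$. By density, $x_\xi\notin\rL_\theta$. By Lemma~\ref{step}, $\|x_\xi\|=\theta$ for the tag $\xi$.

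Applying Lemma~\ref{fusion} to the classes of conditions deciding $\dot v(n)$, we obtain \emph{continuous reading of names}. That is, every $v\in\om^\om\cap V^*$ equals $g(\vec x\res\dom q)$ for some $q\in G$ and some continuous $g:[q]\to\om^\om$ coded in $\rL_\theta$.

\begin{lemma}\label{many}
If $\langle\alpha,T\rangle$ is a $\xi$-condition, then $h(\xi,\cdot)$ is not constant on $[T]\cap\rL_\theta$.
\end{lemma}

\begin{proof}
By Lemma~\ref{step}, its values there are unbounded in $\theta$. It suffices to show that $h(\xi,y)<\theta$ for all $y\in\rL_\theta$.

Otherwise Lemma~\ref{local} gives $z\in\rL_\theta$ with $\|z\|=\theta$. Take an admissible set $A\in V^*$ containing $\xi,z,x_\xi$. Its height $\gamma$ is less than $\theta$, so both reals pass $\gamma$. By Lemma~\ref{mess}, $z=x_\xi$. This contradicts $x_\xi\notin\rL_\theta$.
\end{proof}

\subsection{There is no reduction}

Suppose that, in $V^*$, a $\Sigma_1$ formula defines a reduction $U$ of $\rE$ to equality on $2^{<\om_1}$. We may assume that its parameter is a real $b$ and that the values of $U$ are nonempty sequences. Choose $p\in G$ and a continuous $g$ with $b=g(\vec x\res\dom p)$. Fix $\xi\notin\dom p$, and a code $w\in\rL_\theta$ for $\xi$.

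Let $u=U(w,x_\xi)$ and $\lambda=\dom u$. Fix a surjection $f:\om\to\lambda$ in $\rL_\theta$. Let $\eta<\theta$ be the height of a transitive set witnessing $U(w,x_\xi)=u$.

Consider the triples of reals $\langle b',y,r\rangle$ with the following property: some countable transitive set of height $\le\eta$ satisfies the defining formula of ``$U(w,y)=u'$'', with parameter $b'$, for some $u'\in2^\lambda$ such that $r=u'\circ f$. They form an analytic set, which is the projection of a closed set $Z$ coded in $\rL_\theta$. By absoluteness, $\langle b,x_\xi,u\circ f,v\rangle\in Z$ for some $v\in V^*$.

By continuous reading, there are $q\in G$, with $q\le p$ and $\xi\in\dom q$, and continuous maps $g_1,g_2$ on $[q]$ such that $q$ forces
\begin{equation}\label{Z}
\langle g(\vec y\res\dom p),\,y_\xi,\,g_1(\vec y),\,g_2(\vec y)\rangle\in Z
\end{equation}
for the generic point $\vec y$ of $[q]$. The points of $[q]$ where \eqref{Z} fails form an open set. If this set were nonempty, it would contain a cell, and that cell would force the failure of \eqref{Z}. So \eqref{Z} holds everywhere on $[q]$.

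Let $T$ be the tree of $q(\xi)$. For $y\in[T]$, replace the $\xi$-th coordinate of $\vec x\res\dom q$ by $y$, and let $r(y)$ be the value of $g_1$ at the resulting point. Then $r$ is a continuous function coded in $V^*$. Since $\xi\notin\dom p$, the first entry in \eqref{Z} remains equal to $b$. Therefore, for every $y\in[T]\cap V^*$, the sequence $U(w,y)$ has length $\lambda$ and $U(w,y)\circ f=r(y)$. Consequently, in $V^*$,
$$\langle w,y\rangle\E\langle w,y'\rangle\iff r(y)=r(y')\qquad(y,y'\in[T]).$$

By Lemma~\ref{many}, $r$ is not constant on any $[T_s]$. The usual splitting construction, performed in $V^*$, now gives a perfect subset of $[T]$ on which $r$ is one-to-one. This yields a perfect set of pairwise $\rE$-inequivalent reals, contrary to item 1.

The proof of Theorem~\ref{neg} is complete.\qed

\end{document}
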